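\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\sC{\mathscr C}
\newcommand\tE{\widetilde E}
\newcommand\tcE{\widetilde{\mathcal E}}
\newcommand\one{\mathbf 1}
\newcommand\ext[1]{{\textstyle\bigwedge}^{\!#1}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\NE{NE}
\DeclareMathOperator\Kos{Kos}

\begin{document}

\title{A Short Proof of the Quantum Sheaf Cohomology Relations}
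\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective toric variety and $\cE$ a vector bundle
obtained by deforming its Euler sequence. We give a short proof of the
theorems of Donagi, Guffin, Katz and Sharpe that compute the cohomology ring
of $\ext{*}\cE^\vee$ and establish the quantum sheaf cohomology relations.
Each classical relation is the determinant of a map between two Koszul
complexes. This determinant has degree zero in the homogeneous coordinates,
so nonlinear deformations cannot affect it. We also show that the maps
identifying the top cohomologies of the instanton sectors are isomorphisms
for every such $\cE$, not only for $\cE$ near $T_X$.
\end{abstract}

\maketitle

\section{Introduction}

Witten's gauged linear sigma model (GLSM) \cite{Wit} compactifies spaces of
rational curves on a toric variety by varieties that are again toric. In the
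$(2,2)$ theory, summing over these spaces \cite{MP} produces Batyrev's quantum
cohomology ring \cite{Bat93}. In the half-twisted $(0,2)$ theory the tangent
bundle is deformed, and the resulting ring is called quantum sheaf cohomology
\cite{KS,DGKSphys}. Its relations were predicted by McOrist and Melnikov
\cite{MM} and proved by Donagi, Guffin, Katz and Sharpe \cite{DGKS}. This
paper gives a simpler proof.

The classical limit of the theory is the following algebra.

\begin{definition}[\cite{DGKS}]
For a vector bundle $\cE$ on $X$, the space
\[
H^*_\cE(X)=\bigoplus_{p,q}H^q(X,\ext p\cE^\vee)
\]
with its cup product is called the \emph{polymology} of $\cE$.
\end{definition}

If $X$ is smooth and projective of dimension $n$, and $\cE$ has rank $n$ with
$\det\cE^\vee\simeq\omega_X$, then Serre duality says that the product
\begin{equation}\label{eq:serre}
H^q(X,\ext p\cE^\vee)\otimes H^{n-q}(X,\ext{n-p}\cE^\vee)\longrightarrow
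H^n(X,\ext n\cE^\vee)\simeq\CC
\end{equation}
is a perfect pairing.

Now let $X$ be toric, put $W=H^2(X,\CC)$, and let $\cE$ be a bundle obtained
by changing the first map of the Euler sequence. The linear terms of that map
attach a determinant $Q_c\in\Sym^*W$ to each linear equivalence class $c$ of
toric prime divisors. Every primitive collection $K$ is a union of such
classes. The first main result of \cite{DGKS}, Theorem~3.16 there, is
\begin{equation}\label{eq:classical}
H^*_\cE(X)\simeq\Sym^*W\Big/\Big(\prod_{c\subset K}Q_c\ \Big|\
K\text{ a primitive collection}\Big).
\end{equation}
We prove this in Theorem~\ref{thm:poly}, simultaneously for $X$ and for all
the GLSM moduli spaces. A primitive collection $K$ also determines a curve
class $\beta_K$, and a set $K^-$ of divisors that are negative on $\beta_K$.
The second main result, \cite[Theorem~4.10]{DGKS}, is the following.

\medskip\noindent
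{\bf Theorem \ref{thm:quantum}.} {\em For every primitive collection $K$, the
identity
\[
\prod_{c\subset K}Q_c=q^{\beta_K}\prod_{c\subset K^-}Q_c^{-D_c\cdot\beta_K}
\]
holds in the quantum sheaf cohomology of $(X,\cE)$.}
\medskip

Almost all the work behind this theorem lies in computing the polymologies of
the moduli spaces and comparing them. In \cite{DGKS} the cup product is first
identified with an extension class. Each relation is then constructed by a
\v Cech diagram chase, shown to be independent of choices and polynomial in
the moduli, freed of nonlinear terms by an analysis of torus weights, and
identified by antisymmetry. We replace all of these steps by one comparison.
The components of the deformed Euler map indexed by $K$ can be written as
$E_K=Bx_K$, where $x_K$ are the corresponding coordinates and $B$ is a square
matrix. So the Koszul complex of $E_K$ maps to that of $x_K$. The latter is
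exact, and it follows that the relation is $\det B$. This determinant has
degree zero, so it can be evaluated at $x=0$.

We also let the multiplicities of the coordinates on the moduli spaces vary
freely. The degenerate edges of \cite{DGKS} then need no separate treatment,
and two sectors can be compared one factor $Q_c$ at a time. A degree count
shows that the comparison maps are isomorphisms for every $\cE$
(Proposition~\ref{prop:transition}); in \cite[Lemma~4.7]{DGKS} this is
obtained for $\cE$ sufficiently close to $T_X$.

The definitions, the Koszul resolution and the use of Serre duality come from
\cite{DGKS}, but no result of that paper is assumed.
Lemma~\ref{lem:vanishing} corresponds to \cite[Proposition~2.3]{DGKS}, which
is deduced there from a theorem of Demazure \cite{Dem}; we prove it directly.
Comparing Koszul complexes by a determinant is the classical device behind
Wiebe's lemma \cite{Wie} and the transformation law for residues. For
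$\cE=T_X$, freely varying multiplicities and their direct limit were used by
Borisov \cite{Bor}. Among later works, Lu \cite{Lu} derives integral formulas
for the correlation functions of small deformations, taking
\eqref{eq:classical} as input. Closset, Gu, Jia and Sharpe \cite{CGJS} recover
the relations by supersymmetric localization, using a conjectural residue
operation, and \cite[Appendix~A]{DLM} gives a physical argument for the
independence from nonlinear terms. We know of no earlier mathematical proof
of the two theorems other than that of \cite{DGKS}.

Section~\ref{sec:toric} sets up the toric varieties and proves the two lemmas
that we need about them. Section~\ref{sec:poly} computes their polymologies.
Section~\ref{sec:quantum} compares the instanton sectors, recalls the
definition of the quantum ring, and derives its relations.

\section{The toric setting}\label{sec:toric}

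Let $X$ be a smooth projective complex toric variety with fan $\Sigma$. Each
edge $\rho\in\Sigma(1)$ has a primitive generator $v_\rho$, a divisor $D_\rho$
and a homogeneous coordinate $x_\rho$ of degree $[D_\rho]\in\Pic(X)$. Put
\[
G=\Hom(\Pic(X),\CC^*),\quad W=\Pic(X)\otimes\CC,\quad r=\dim W,\quad
R=\Sym^*W.
\]
A \emph{primitive collection} is a minimal set of edges that does not span a
cone of $\Sigma$; the letter $K$ always denotes one. We have $X=U/G$, where
$U\subset\CC^{\Sigma(1)}$ is the complement of the union of the subspaces
$\{x_\rho=0\text{ for all }\rho\in K\}$.

Linear equivalence of the $D_\rho$ partitions $\Sigma(1)$ into \emph{classes}
$c$, and $D_c$ denotes any divisor in the class $c$. A vector $a=(a_c)$
indexed by the classes is also viewed as a function $\rho\mapsto a_\rho$ on
edges. For $\beta\in H_2(X,\ZZ)$, let $d^\beta$ be the vector with entries
$d^\beta_c=D_c\cdot\beta$. We call $\beta$ \emph{effective} if it lies in the
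Mori cone $\NE(X)$, that is, if it is nonnegative on all ample classes.

We use the following standard facts; see \cite[Chapters 4--6]{CLS}.

\begin{enumerate}[(T1)]
\item For each maximal cone $\sigma$, the $[D_\rho]$ with
$\rho\notin\sigma(1)$ form a basis of $\Pic(X)$.
\item Let $\theta$ be an ample class. A set $J$ of edges spans a cone of
$\Sigma$ if and only if $\theta$ is a nonnegative rational combination of the
$[D_\rho]$ with $\rho\notin J$. (This expresses that $\Sigma$ is the normal
fan of the polytope of $\theta$.) In particular, $\beta$ is effective whenever
the edges with $d^\beta_\rho<0$ span a cone.
\item The curve class $\beta_+=\theta^{\dim X-1}$ is positive on every
$D_\rho$.
\item Write $\sum_{\rho\in K}v_\rho=\sum_{\rho\in K^-}m_\rho v_\rho$, where
$K^-$ spans a cone and the $m_\rho$ are positive integers. Then
$K\cap K^-=\emptyset$ \cite[Proposition~3.1]{Bat91}. This relation defines
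$\beta_K\in H_2(X,\ZZ)$, with $d_\rho^{\beta_K}$ equal to $1$ on $K$, to
$-m_\rho$ on $K^-$, and to $0$ elsewhere.
\end{enumerate}

Since $d_\rho^{\beta_K}$ depends only on $[D_\rho]$, both $K$ and $K^-$ are
unions of classes. By (T2), $\beta_K$ is effective.

\subsection{Repeating the coordinates}\label{sec:repeat}

Let $a=(a_c)$ be a vector of nonnegative integers. We replace each coordinate
$x_\rho$ by $a_\rho$ copies. Put
\[
\Lambda_a=\{(\rho,i)\mid \rho\in\Sigma(1),\ 0\le i<a_\rho\},\qquad
K_a=\{(\rho,i)\in\Lambda_a\mid\rho\in K\},
\]
and grade $S_a=\CC[x_j\mid j\in\Lambda_a]$ by $\deg x_{\rho,i}=[D_\rho]$. By
(T3), the only polynomials of degree zero are the constants. Let
$U_a\subset\CC^{\Lambda_a}$ be the complement of the union of the subspaces
$\{x_j=0\text{ for all }j\in K_a\}$, and set
\[
X_a=U_a/G,\qquad n_a=\sum_c|c|\,a_c-r.
\]
Thus $X_\one=X$ for $\one=(1,\dots,1)$, and $X_a$ is empty exactly when some
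$K_a$ is empty.

A nonempty $X_a$ is a smooth projective toric variety of dimension $n_a$.
Indeed, a point lies in $U_a$ if and only if the edges $\rho$ for which all
$x_{\rho,i}$ vanish span a cone. By (T2), this says that some monomial whose
degree is a positive multiple of $\theta$ is nonzero at the point. So $U_a$ is
the $\theta$-semistable locus, and its GIT quotient
$\operatorname{Proj}\bigoplus_k(S_a)_{k\theta}$ is a projective toric variety
\cite[Chapter~14]{CLS}. By (T1), each point of $U_a$ has $r$ nonzero
coordinates whose degrees form a basis of $\Pic(X)$. Hence $G$ acts freely,
the GIT quotient is $U_a/G$, and scaling these $r$ coordinates to $1$ gives a
chart $\CC^{n_a}\subset X_a$ whose coordinates are the remaining $x_j$.

Let $D_j\subset X_a$ be the divisor $x_j=0$, which may be empty. The nonempty
$D_j$ are the toric prime divisors, each occurring once, so
$\omega_{X_a}\simeq\cO(-\sum_jD_j)$. Call $J\subset\Lambda_a$ a \emph{face} if
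it contains no $K_a$. The intersection $Y_J=\bigcap_{j\in J}D_j$ is a smooth
projective toric variety if $J$ is a face, and is empty otherwise. Every
minimal nonface is one of the $K_a$.

\subsection{Deformations and their determinants}

A \emph{toric deformation of the tangent bundle} is a vector bundle $\cE$
with a presentation
\[
0\longrightarrow W^\vee\otimes\cO_X\stackrel{E}{\longrightarrow}
\bigoplus_\rho\cO_X(D_\rho)\longrightarrow\cE\longrightarrow0.
\]
Equivalently, it is a family of $W$-valued polynomials $E_\rho$ of degrees
$[D_\rho]$ whose values span $W$ at each point of $U$. We fix one from now on.
For a class $c$, let $A_c$ be the square matrix whose $(\rho,\rho')$ entry,
for $\rho,\rho'\in c$, is the coefficient of the monomial $x_{\rho'}$ in
$E_\rho$. Define
\[
Q_c=\det A_c\in R_{|c|},\qquad Q^a=\prod_cQ_c^{a_c},\qquad
Q_K^a=\prod_{c\subset K}Q_c^{a_c},
\]
and let $I_a\subset R$ be the ideal generated by all the $Q_K^a$. If $X_a$ is
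empty, then some $Q_K^a$ is $1$ and $I_a=R$.

\begin{definition}
A \emph{lift} of $E$ to $X_a$ is a family of polynomials
$\tE_j\in W\otimes S_a$, $j\in\Lambda_a$, of degrees $\deg x_j$, whose values
span $W$ at each point of $U_a$ and whose linear parts are
\begin{equation}\label{eq:linear}
L_{\rho,i}=\sum_{\rho'\in c}(A_c)_{\rho\rho'}\,x_{\rho',i}\qquad(\rho\in c).
\end{equation}
\end{definition}

For example, $E$ is a lift to $X_\one$. A lift to a nonempty $X_a$ defines a
vector bundle $\tcE$ by the exact sequence
\begin{equation}\label{eq:dual}
0\longrightarrow\tcE^\vee\longrightarrow Z\stackrel{\tE}{\longrightarrow}
W\otimes\cO\longrightarrow0,\qquad Z=\bigoplus_{j\in\Lambda_a}\cO(-D_j).
\end{equation}
It has rank $n_a$ and $\det\tcE^\vee\simeq\omega_{X_a}$, so
\eqref{eq:serre} applies to it.

\begin{lemma}\label{lem:det}
Let $\tE$ be a lift and $K$ a primitive collection. There are
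$B_{jk}\in W\otimes S_a$ of degrees $\deg x_j-\deg x_k$, for $j,k\in K_a$,
such that
\[
\tE_j=\sum_{k\in K_a}B_{jk}\,x_k\quad(j\in K_a),\qquad\det B=Q_K^a.
\]
\end{lemma}

\begin{proof}
For $j\in K_a$, the degree of $\tE_j$ is positive on $\beta_K$. The only
variables whose degrees are positive on $\beta_K$ are the $x_k$ with
$k\in K_a$. So each monomial of $\tE_j$ is divisible by one of them, and this
gives $B$. Every term in the expansion of $\det B$ has degree
$\sum_j\deg x_j-\sum_k\deg x_k=0$, so $\det B$ is independent of $x$. At
$x=0$, the matrix $B$ is block diagonal by \eqref{eq:linear}, with $a_c$
blocks $A_c$ for each $c\subset K$.
\end{proof}

\begin{remark}
On the Hirzebruch surface $F_n$, $n>0$, with base coordinates $u,v$ and fiber
coordinates $s,t$, we have $E_s=\gamma s$ and $E_t=f(u,v)s+\alpha t$. For
$K=\{s,t\}$ the matrix is
$B=\left(\begin{smallmatrix}\gamma&0\\ f&\alpha\end{smallmatrix}\right)$, and
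the nonlinear term drops out of $\det B=\gamma\alpha$.
\end{remark}

\subsection{Cohomology of boundary line bundles}

For $J\subset\Lambda_a$ write $D_J=\sum_{j\in J}D_j$.

\begin{lemma}\label{lem:vanishing}
Let $X_a$ and $J$ be nonempty, and put $H^q=H^q(X_a,\cO(-D_J))$.
\begin{enumerate}[i)]
\item If $J$ is a face, then $H^q=0$ for all $q$.
\item If $J$ is a minimal nonface, then $H^{|J|-1}\simeq\CC$ and all other
$H^q$ vanish.
\item Otherwise, $H^q=0$ for $q\ge|J|-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex of alternating restriction maps
\[
\cO\longrightarrow\bigoplus_{J'\subset J,\ |J'|=1}\cO_{Y_{J'}}\longrightarrow
\bigoplus_{J'\subset J,\ |J'|=2}\cO_{Y_{J'}}\longrightarrow\cdots
\]
resolves $\cO(-D_J)$, because in each chart it is a tensor product over $\CC$
of a polynomial ring and complexes $\CC[x_j]\to\CC$. The structure sheaf of a
projective toric variety has no higher cohomology
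\cite[Theorem~9.2.3]{CLS}, so we may compute $H^q$ by taking global sections.
This gives the augmented cochain complex of the simplicial complex $\Delta_J$
of faces contained in $J$. Hence
$H^q\simeq\widetilde H^{q-1}(\Delta_J,\CC)$. In the three cases $\Delta_J$ is
the simplex on $J$, its boundary sphere $S^{|J|-2}$ (with
$\widetilde H^{-1}(S^{-1})=\CC$), and a proper subcomplex of that sphere.
\end{proof}

\section{The polymology of a toric deformation}\label{sec:poly}

In this section we fix a lift $\tE$ to a nonempty $X_a$ and show that its
polymology is $R/I_a$. All cohomology is taken on $X_a$.

\subsection{The Koszul algebra}

Consider the sheaf of differential graded $R$-algebras
\[
\sC=\ext*Z\otimes R=\bigoplus_{J\subset\Lambda_a}\sC_J,\qquad
\sC_J=\cO(-D_J)\otimes R\ \text{ placed in degree }-|J|,
\]
whose differential is the $R$-linear derivation extending
$\tE:Z\to W\otimes\cO$. Locally \eqref{eq:dual} splits, and $\sC$ is the
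tensor product of $\ext*\tcE^\vee$ with the Koszul resolution
$\ext*W\otimes R$ of $\CC$. So the inclusion of the subalgebra
$\ext*\tcE^\vee$, with zero differential, is a quasi-isomorphism, and
\begin{equation}\label{eq:hyper}
\HH^i(\sC)=\bigoplus_pH^{p+i}(\ext p\tcE^\vee).
\end{equation}
The index $p$ is the weight for the grading of $\sC$ in which $Z$ and $W$ have
weight one. Since the inclusion is multiplicative, \eqref{eq:hyper} identifies
the product on $\HH^0(\sC)$ with the cup product. (A sign $(-1)^{pp'}$ arises
in some conventions; it is removed by rescaling weight $p$ by
$(-1)^{p(p-1)/2}$.) The subalgebra $\sC_\emptyset=\cO\otimes R$ therefore
gives a homomorphism of graded algebras
\[
m:R\longrightarrow\HH^0(\sC)=\bigoplus_pH^p(\ext p\tcE^\vee).
\]

\subsection{Generators}

Since $\HH^i(\sC_J)=H^{i+|J|}(\cO(-D_J))\otimes R$,
Lemma~\ref{lem:vanishing} gives
\begin{equation}\label{eq:table}
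\HH^*(\sC_J)\ \text{ is }\
\begin{cases}
R\text{ in degree }0&\text{if }J=\emptyset,\\
0&\text{if $J$ is a nonempty face},\\
R\text{ in degree }-1&\text{if $J$ is a minimal nonface},\\
\text{zero in degrees }\ge-1&\text{otherwise}.
\end{cases}
\end{equation}
If a complex is built from finitely many $\sC_J$, all with $\HH^i(\sC_J)=0$,
then its own $\HH^i$ vanishes, as one sees by filtering it by degree.

Let $P$ be a minimal nonface, and let $s=(s_j)_{j\in P}$ be any sections of
the sheaves $\cO(D_j)\otimes R$. They define a Koszul complex
$\Kos(s)=\bigoplus_{J\subset P}\sC_J$. The terms with $J\ne P$ form a
subcomplex $\Kos'(s)$ with quotient $\sC_P$. By \eqref{eq:table}, the
inclusion $\sC_\emptyset\subset\Kos'(s)$ is an isomorphism on
hypercohomology. So we have an $R$-linear connecting map
\[
\partial_s:\HH^{-1}(\sC_P)\longrightarrow\HH^0(\Kos'(s))=R.
\]
We use it for $\tE_P=(\tE_j)_{j\in P}$ and for $x_P=(x_j)_{j\in P}$.

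\begin{proposition}\label{prop:generators}
We have $\HH^i(\sC)=0$ for $i>0$. The map $m$ is surjective, and its kernel is
the sum of the images of the $\partial_{\tE_P}$ over all minimal nonfaces $P$.
\end{proposition}

\begin{proof}
Let $\sC'$ be the sum of the $\sC_J$ over faces, and $\sC''$ the sum over
faces and minimal nonfaces. These are subcomplexes of $\sC$, because the
differential deletes one element of $J$. By \eqref{eq:table},
$\HH^i(\sC/\sC'')=0$ for $i\ge-1$, so $\HH^i(\sC'')=\HH^i(\sC)$ for $i\ge0$.
Also by \eqref{eq:table}, the hypercohomology of $\sC'$ is $R$ in degree $0$,
and that of $\sC''/\sC'=\bigoplus_P\sC_P$ lies in degree $-1$. The long exact
sequence of $\sC'\subset\sC''$ now gives the vanishing for $i>0$ and an exact
sequence
\[
\bigoplus_P\HH^{-1}(\sC_P)\longrightarrow R\stackrel{m}{\longrightarrow}
\HH^0(\sC)\longrightarrow0.
\]
The $P$th component of the first map is $\partial_{\tE_P}$, by naturality for
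the inclusions $\Kos(\tE_P)\subset\sC''$ and $\Kos'(\tE_P)\subset\sC'$.
\end{proof}

\subsection{Relations}

It remains to find the images of the connecting maps.

\begin{lemma}\label{lem:relation}
If $P=K_a$ is a minimal nonface, then the image of $\partial_{\tE_P}$ is the
ideal generated by $Q_K^a$.
\end{lemma}

\begin{proof}
The sections $x_j$, $j\in P$, have no common zero on $X_a$. So $\Kos(x_P)$ is
exact, and $\partial_{x_P}$ is an isomorphism onto $R$.

The entries $B_{jk}:\cO(-D_j)\otimes R\to\cO(-D_k)\otimes R$ of the matrix in
Lemma~\ref{lem:det} define an endomorphism of
$\bigoplus_{j\in P}\cO(-D_j)\otimes R$. Since $\tE_j=\sum_kB_{jk}x_k$, its
exterior powers form a map of complexes
\[
\Kos(\tE_P)\longrightarrow\Kos(x_P).
\]
This map preserves the subcomplexes $\Kos'$, is the identity on
$\sC_\emptyset$, and is multiplication by $\det B=Q_K^a$ on $\sC_P$. By
naturality of connecting maps, $\partial_{\tE_P}=Q_K^a\,\partial_{x_P}$.
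\end{proof}

\begin{theorem}\label{thm:poly}
For every lift $\tE$ to a nonempty $X_a$, we have
$H^q(X_a,\ext p\tcE^\vee)=0$ for $p\ne q$, and $m$ induces an isomorphism of
graded algebras
\[
R/I_a\simeq H^*_{\tcE}(X_a).
\]
In particular, taking $a=\one$ and $\tE=E$ gives \eqref{eq:classical}.
\end{theorem}

\begin{proof}
The vanishing for $q>p$ follows from \eqref{eq:hyper} and
Proposition~\ref{prop:generators}, and for $q<p$ it then follows from
\eqref{eq:serre}. By Proposition~\ref{prop:generators} and
Lemma~\ref{lem:relation}, $m$ is onto and its kernel is generated by those
$Q_K^a$ for which $K_a$ is a minimal nonface. These generate $I_a$, since any
$K_a$ contains a minimal nonface $K'_a$, and then $Q_{K'}^a$ divides $Q_K^a$.
\end{proof}

\begin{corollary}\label{cor:duality}
For every $a$ with $X_a\ne\emptyset$, the algebra $R/I_a$ has top degree
$n_a$, its top piece is one-dimensional, and multiplication into that piece is
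a perfect pairing.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:poly} and \eqref{eq:serre}, we need only exhibit a lift.
We check that the linear forms \eqref{eq:linear} are one. Suppose that
$u\in W^\vee$ annihilates all the $L_j(x)$ for some $x\in U_a$, and view $R$
as the ring of polynomial functions on $W^\vee$. Each $K$ contains a class $c$
for which some vector $(x_{\rho,i})_{\rho\in c}$ is nonzero. This vector is
killed by $A_c(u)$, so $Q_c(u)=0$. Thus the homogeneous ideal $I_\one$
vanishes at $u$. But $R/I_\one$ is finite-dimensional by
\eqref{eq:classical}, so $u=0$.
\end{proof}

\section{Quantum sheaf cohomology}\label{sec:quantum}

The definitions in this section are those of \cite[Section~4]{DGKS}. For an
integer $d$, let $h^i(d)=\dim H^i(\PP^1,\cO(d))$, so that
$h^0(d)-h^1(d)=d+1$. We apply $h^i$ to vectors entry by entry.

\subsection{Moduli space and induced bundle}

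For $\beta\in H_2(X,\ZZ)$ put $a(\beta)=h^0(d^\beta)$. A point of
$\CC^{\Lambda_{a(\beta)}}$ is a tuple of binary forms
\[
f_\rho(t)=\sum_{i=0}^{d^\beta_\rho}x_{\rho,i}\,t_0^i\,t_1^{d^\beta_\rho-i},
\]
with $f_\rho=0$ if $d^\beta_\rho<0$. It lies in $U_{a(\beta)}$ exactly when
$f(t)\in U$ for general $t$. The \emph{GLSM moduli space} is
$X_\beta=X_{a(\beta)}$, and we likewise write $I_\beta$ and $n_\beta$. If
$X_\beta$ is nonempty, then the edges with $d^\beta_\rho<0$ span a cone, so
$\beta$ is effective by (T2).

The \emph{induced bundle} $\cE_\beta$ is presented by the coefficients in the
expansions
\[
E_\rho(f(t))=\sum_{i=0}^{d^\beta_\rho}\tE_{\rho,i}(x)\,
t_0^i\,t_1^{d^\beta_\rho-i}.
\]
These coefficients have degrees $[D_\rho]$ and linear parts
\eqref{eq:linear}. At a point of $U_{a(\beta)}$ their span contains the
vectors $E_\rho(f(t))$, which span $W$ for general $t$ (this is the argument
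of \cite[Proposition~4.4]{DGKS}). So they form a lift, and
Theorem~\ref{thm:poly} gives
\[
H^*_{\cE_\beta}(X_\beta)\simeq R/I_\beta.
\]
Both sides are zero if $X_\beta$ is empty.

\subsection{Comparing the sectors}

If $a\le b$ entry by entry, then $Q_K^b$ divides $Q^{b-a}Q_K^a$. So
multiplication by $Q^{b-a}$ defines a map $R/I_a\to R/I_b$, of degree
$n_b-n_a$. These maps are compatible with composition.

\begin{proposition}\label{prop:transition}
If $a\le b$ and $X_a\ne\emptyset$, then multiplication by $Q^{b-a}$ is an
isomorphism $(R/I_a)_{n_a}\to(R/I_b)_{n_b}$.
\end{proposition}

\begin{proof}
Increasing $a$ keeps $X_a$ nonempty, so we may assume that $b=a+e_c$, where
$e_c$ is a unit vector. By Corollary~\ref{cor:duality} both spaces are lines,
and if the map is zero then $Q_c\in I_b$.

Suppose that this happens. For $c\subset K$, the generator $Q_K^b$ is
homogeneous of degree $|K_a|+|c|$, which exceeds $|c|$ because
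$K_a\ne\emptyset$. So $Q_c$ lies in the ideal $I'$ generated by the $Q_K^b$
with $c\not\subset K$. Each of $I_b$ and $I_{b+e_c}$ is generated by $I'$ and
some multiples of $Q_c$. Hence $I_b=I'=I_{b+e_c}$. This contradicts
Corollary~\ref{cor:duality}, by which $R/I_b$ and $R/I_{b+e_c}$ have
different top degrees.
\end{proof}

One says that $\beta'$ \emph{dominates} $\beta$ if $\beta'-\beta$ is effective
and $a(\beta')\ge a(\beta)$. By (T2) and (T3), any $\beta$ is dominated by
$k\beta_+$ for all large $k$. So we may form the direct limit
\[
H^*=\varinjlim_\beta\,(R/I_\beta)_{n_\beta}.
\]
By Proposition~\ref{prop:transition}, $H^*$ is one-dimensional, and the top
polymology of each nonempty $X_\beta$ maps isomorphically onto it. Let
$i_\beta:R\to H^*$ send a polynomial to the class of its part of degree
$n_\beta$ in the term indexed by $\beta$. Whenever $\beta'$ dominates $\beta$,
\begin{equation}\label{eq:compatible}
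i_\beta(p)=i_{\beta'}\big(p\,Q^{a(\beta')-a(\beta)}\big)\qquad(p\in R).
\end{equation}
This includes the case of empty $X_\beta$, where both sides vanish.

\subsection{Correlation functions}

The \emph{four-fermi term} in the sector $\beta$ is $Q^{h^1(d^\beta)}$, and
the \emph{correlation functions} of $p\in R$ are
\[
\langle p\rangle_\beta=i_\beta\big(p\,Q^{h^1(d^\beta)}\big),\qquad
\langle p\rangle=\sum_{\beta\in H_2(X,\ZZ)}\langle p\rangle_\beta\,q^\beta.
\]
The sum is a formal series with coefficients in $H^*$. Only effective classes
contribute to it, and $\langle p\rangle_\beta$ depends only on the part of $p$
of degree $c_1(X)\cdot\beta+\dim X$. Combining \eqref{eq:compatible} with
$h^0(d)-h^1(d)=d+1$, we get
\begin{equation}\label{eq:correlator}
\langle p\rangle_\beta=i_{\beta'}\big(p\,Q^{a(\beta')-\one-d^\beta}\big)
\end{equation}
for every $\beta'$ dominating $\beta$; the exponents are nonnegative. This way
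of writing the correlation functions appears in \cite[Section~4.3]{Lu}, and
for $\cE=T_X$ in \cite[Section~3]{Bor}.

\subsection{The quantum relations}

Let $\CC[q^\beta]$ be the semigroup algebra of the effective classes, and
extend $\langle\,\cdot\,\rangle$ linearly over it.

\begin{definition}[\cite{DGKS}]
The \emph{quantum sheaf cohomology} $QH^*_\cE(X)$ is the quotient of
$R\otimes\CC[q^\beta]$ by the ideal of all $\Theta$ such that
$\langle p\,\Theta\rangle=0$ for every $p\in R$.
\end{definition}

\begin{theorem}\label{thm:quantum}
Let $X$ be a smooth projective toric variety and $\cE$ any toric deformation
of its tangent bundle. For every primitive collection $K$, the identity
\[
\prod_{c\subset K}Q_c=q^{\beta_K}\prod_{c\subset K^-}Q_c^{-D_c\cdot\beta_K}
\]
holds in $QH^*_\cE(X)$.
\end{theorem}

\begin{proof}
Split $d^{\beta_K}=d^+-d^-$ into its positive and negative parts. By (T4), the
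identity reads $Q^{d^+}=q^{\beta_K}Q^{d^-}$. Let $p\in R$ and
$\beta\in H_2(X,\ZZ)$, and choose $\beta'$ dominating both $\beta$ and
$\beta+\beta_K$. Since $d^+-d^{\beta+\beta_K}=d^--d^\beta$, formula
\eqref{eq:correlator} gives
\[
\big\langle p\,Q^{d^+}\big\rangle_{\beta+\beta_K}
=i_{\beta'}\big(p\,Q^{a(\beta')-\one-d^\beta+d^-}\big)
=\big\langle p\,Q^{d^-}\big\rangle_\beta.
\]
Multiplying by $q^{\beta+\beta_K}$ and summing over $\beta$ yields
$\langle p\,(Q^{d^+}-q^{\beta_K}Q^{d^-})\rangle=0$.
\end{proof}

\end{document}
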